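# Riesz–Jacobi transforms of all orders: a parameter-uniform principal value formula and sharp norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the Riesz–Jacobi transform of order $k$ as a multiple of the identity or of a local Hilbert transform, plus an absolutely convergent integral. We bound this integral pointwise, uniformly in the type parameters. This gives parameter-independent weighted $L^p$ estimates for the transform, its maximal truncation and its variation. We also determine the order of its unweighted norms. In the ultraspherical case, the weak $(1,1)$ norm is comparable to $(1+\lambda)^{\max(k/2-1,0)}$.

## 1. Introduction

Let $\alpha,\beta>-1$. For $\theta\in(0,\pi)$ put
$$a=\alpha+1,\quad b=\beta+1,\quad N=a+b,\quad \tau=\tfrac{N-1}2,\quad s_\theta=\sin\tfrac\theta2,\quad c_\theta=\cos\tfrac\theta2,$$
$$A(\theta)=s_\theta^{2a-1}c_\theta^{2b-1},\qquad d\mu=A\,d\theta,\qquad L=-A^{-1}\partial_\theta A\,\partial_\theta+\tau^2 .$$
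The normalized Jacobi polynomials $\phi_n$ in $\cos\theta$ satisfy $L\phi_n=(n+\tau)^2\phi_n$. The Riesz transform of order $k\ge1$ is $R^k=\partial_\theta^kL^{-k/2}$, taken to be zero on constants. If $H_t$ is the kernel of $e^{-t\sqrt L}$, the kernel and the truncations of $R^k$ are
$$R^k(\theta,\varphi)=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}\partial_\theta^kH_t(\theta,\varphi)\,dt,\qquad R^k_\varepsilon f(\theta)=\int_{|\theta-\varphi|>\varepsilon}R^k(\theta,\varphi)f(\varphi)\,d\mu(\varphi).$$
We write
$$R^k_*f=\sup_{\varepsilon>0}|R^k_\varepsilon f|,\qquad V^k_qf=\sup_{\varepsilon_0>\varepsilon_1>\cdots}\Big(\sum_i|R^k_{\varepsilon_i}f-R^k_{\varepsilon_{i+1}}f|^q\Big)^{1/q}.$$
The ultraspherical case is $\alpha=\beta=\lambda-\frac12$, where $N=2\lambda+1$.

### Previous results

For $\lambda>0$, $1\le p<\infty$, $w\in A_p(\mu)$ and $f\in L^p(w\,d\mu)$, Betancor, Fariña, Rodríguez-Mesa and Testoni [1] proved
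$$R^kf=\cos\tfrac{k\pi}2\,f+\lim_{\varepsilon\to0}R^k_\varepsilon f\quad\text{a.e.}\tag{1.1}$$
They also proved unweighted variation and oscillation inequalities. Castro, Nowak and Szarek [2] extended (1.1) to all $\alpha,\beta>-1$ and showed that the integral converges absolutely for even $k$. The Calderón–Zygmund theory for all parameters is in [3]. The constants in these papers depend on the parameters in an unspecified way.

Parameter-free $L^p$ bounds for first order Riesz–Jacobi transforms, with $\alpha,\beta\ge-\frac12$, are due to Nowak and Sjögren [4] and Wróbel [5]. The obstacle method of Ouyang, Spector and Stockdale [6] gives universal weak $(1,1)$ bounds for first order transforms in great generality [7], and for the second order Gaussian transform [8]. These bounds are unweighted, and the method does not treat truncations [9, §5.7]. For Euclidean maximal Riesz transforms, dimension-free bounds are known when $p>1$ [10].

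### New results

Fix $\eta\in(0,\frac12]$ and assume $a,b\ge\eta$. **The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $k$ and $\eta$.** Every pair $\alpha,\beta>-1$ is covered by some $\eta$. The choice $\eta=\frac12$ covers all $\alpha,\beta\ge-\frac12$, hence the whole range of [1]. Set
$$\kappa=\max\{\tfrac k2-1,0\},\qquad W(\theta)=\frac{1+a}{s_\theta}+\frac{1+b}{c_\theta},\qquad \ell(\theta)=\frac1{4W(\theta)},$$
$$G^k(\theta,\varphi)=R^k(\theta,\varphi)-\sin\tfrac{k\pi}2\,\frac{\mathbf 1_{\{|\theta-\varphi|\le\ell(\theta)\}}}{\pi(\varphi-\theta)A(\varphi)} .$$
Let $M$ be the uncentred maximal operator of $\mu$. With $m_-(\theta)=\mu(0,\theta)$ and $m_+(\theta)=\mu(\theta,\pi)$, define the Hardy operators
$$\mathcal P_\pm f(\theta)=\frac1{m_\pm(\theta)}\int_{\{m_\pm<m_\pm(\theta)\}}\Big(1+\min\Big\{N,\log\frac{m_\pm(\theta)}{m_\pm}\Big\}\Big)^{\kappa}|f|\,d\mu,$$
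$$\mathcal Q_\pm f(\theta)=\int_{\{m_\pm>m_\pm(\theta)\}}\frac{|f|}{m_\pm}\,d\mu .$$

**Theorem 1 (uniform representation).** For every $f\in L^1(\mu)$ and every $\theta$,
$$\int_0^\pi|G^k(\theta,\varphi)f(\varphi)|\,d\mu(\varphi)\lesssim \mathcal Sf(\theta):=Mf(\theta)+\sum_\pm(\mathcal P_\pm f+\mathcal Q_\pm f)(\theta).\tag{1.2}$$
For almost every $\theta$,
$$R^kf(\theta)=\cos\tfrac{k\pi}2\,f(\theta)+\frac{\sin\frac{k\pi}2}{\pi}\,\mathrm{p.v.}\!\int_{|\varphi-\theta|\le\ell(\theta)}\frac{f(\varphi)}{\varphi-\theta}\,d\varphi+\int_0^\pi G^k(\theta,\varphi)f(\varphi)\,d\mu(\varphi).\tag{1.3}$$

**Theorem 2 (uniform weighted bounds).** Let $T$ be $R^k$, $R^k_*$ or $V^k_q$, where $q>2$ for odd $k$ and $q\ge1$ for even $k$. Then
$$\|Tf\|_{L^p(w\,d\mu)}\le C\|f\|_{L^p(w\,d\mu)}\qquad(1<p<\infty,\ w\in A_p(\mu)),$$
$$\|Tf\|_{L^{1,\infty}(w\,d\mu)}\le CN^\kappa\|f\|_{L^1(w\,d\mu)}\qquad(w\in A_1(\mu)).$$
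Here $C$ depends only on $k,\eta,p,q$ and an upper bound for the Muckenhoupt characteristic of $w$. For $w=1$ the same holds for the oscillation operator of [1] along any fixed sequence.

**Theorem 3 (sharp norms).** For all $a,b\ge\eta$,
$$\|R^k\|_{L^1(\mu)\to L^{1,\infty}(\mu)}\asymp N^\kappa .$$
If $N\ge2k^2$, the factor $N^\kappa$ is also optimal for $R^k_*$ and $V^k_q$. Moreover, in this range, with $p'=p/(p-1)$,
$$\|R^k\|_{L^p(\mu)\to L^p(\mu)}\asymp\begin{cases}p'\min\{p',N\}^\kappa,&1<p\le2,\\ p,&2\le p<\infty,\ k\text{ odd},\\ 1,&2\le p\le\infty,\ k\text{ even}.\end{cases}$$

Thus the weak $(1,1)$ bound is uniform exactly when $k\le2$, while the $L^p$ bounds are uniform for every order. The threshold $k=2$ is the same as for the weak type of Gaussian Riesz transforms [11].

To my knowledge, the following are new: the estimate (1.2), the uniform weighted and truncated bounds (already for $k=1$), and the sharp norms for higher orders. I claim no novelty for unweighted bounds on $R^1$ itself. The identity (1.1) is quoted from [2], and the dependence on $\eta$ is not tracked.

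The splitting into a local Hilbert transform and Hardy operators follows [1]. The difficulty is that the doubling constant of $\mu$ grows exponentially with $N$. We deal with this by using the parameter-dependent scale $\ell$ and a kernel formula whose subordinating density does not involve $\alpha,\beta$.

## 2. Reduction to Bessel heat kernels

Put $F_a(z)=\sum_{n\ge0}z^n/(n!\,\Gamma(n+a))$ and
$$p^a_r(x,y)=r^ae^{-r(x^2+y^2)}F_a(r^2x^2y^2)=r(xy)^{1-a}e^{-r(x^2+y^2)}I_{a-1}(2rxy),$$
$$P_r(\theta,\varphi)=p^a_r(s_\theta,s_\varphi)\,p^b_r(c_\theta,c_\varphi).$$
Bailey's formula (see [3, §2]), with its Appell series written out, states that $\sum_ne^{-t(n+\tau)}\phi_n(\theta)\phi_n(\varphi)$ equals
$$2\sinh\tfrac t2\sum_{i,j\ge0}\frac{\Gamma(N+2i+2j)\,(s_\theta s_\varphi)^{2i}(c_\theta c_\varphi)^{2j}}{i!\,j!\,\Gamma(i+a)\Gamma(j+b)\,(2\cosh\frac t2)^{N+2i+2j}}.$$
By Euler's integral for the Gamma function, this is
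$$2\sinh\tfrac t2\int_0^\infty e^{-2r(\cosh\frac t2-1)}P_r(\theta,\varphi)\frac{dr}r .$$
It differs from $H_t$ at most in the term $n=0$, which is independent of $\theta$. Substituting $u=2(\cosh\frac t2-1)$ gives
$$R^k(\theta,\varphi)=\int_0^\infty\omega(r)\,\partial_\theta^kP_r(\theta,\varphi)\frac{dr}r,\qquad \omega(r)=\frac2{\Gamma(k)}\int_0^\infty\Big(4\operatorname{arsinh}\frac{\sqrt u}2\Big)^{k-1}e^{-ru}du.\tag{2.1}$$
For $\theta\neq\varphi$, the absolute bounds (2.3) and (3.1) below justify differentiation and Fubini's theorem.

Comparing $4\operatorname{arsinh}(\sqrt u/2)$ with $2\sqrt u$, we get
$$0\le\omega_0(r)-\omega(r)\lesssim\frac{\omega_0(r)}r,\qquad \omega_0(r):=\frac{2\sqrt\pi}{\Gamma(k/2)}\,r^{-(k+1)/2}.\tag{2.2}$$

For $r\le1$, the logarithmic growth of $\operatorname{arsinh}$ gives $\omega(r)\lesssim r^{-3/2}$. Also $|\partial_\theta^kP_r|\lesssim r^2$. To see this, differentiate termwise the series
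$$P_r=r^Ne^{-2r}F_a(r^2s_\theta^2s_\varphi^2)F_b(r^2c_\theta^2c_\varphi^2).$$
The constant term disappears, and $1/\Gamma\le2$ on $(0,\infty)$. Therefore
$$\int_0^1\omega(r)|\partial^k_\theta P_r|\frac{dr}r\lesssim1.\tag{2.3}$$

For $r\ge1$ we use the next lemma. Put $\gamma=\frac12-\eta$.

**Lemma 4.** Let $r,x,y>0$, $u=\min(x,y)$, $v=\max(x,y)$, and
$$E=\frac{(r(v^2-u^2)-a)^2}{a+rv^2}.$$
Then, for $0\le j\le k$,
$$|\partial_x^jp^a_r(x,y)|\lesssim r^{(j+1)/2}v^{1-2a}\Big(1+\frac1{rv^2}\Big)^\gamma\big(1+\sqrt r\,(x-y)_+\big)^je^{-E/10}.$$

*Proof.* For $m\ge\frac12$, Stirling's formula gives $\sup_{Y>0}Y^{m-1/2}e^{-Y}\lesssim\Gamma(m)$. For $\eta\le m<\frac12$ we have $Y^{m-1/2}\le(1+1/Y)^\gamma$ and $\Gamma(m)\geq1$. Taking $m=n+a$ and summing over $n$,
$$F_a(XY)\lesssim Y^{1/2-a}(1+1/Y)^\gamma e^{X+Y}\qquad(X\ge0,\ Y>0).$$
Replace $(X,Y)$ by $(Xe^{-\delta},Ye^\delta)$, where $|\delta|\le1$. Since $e^{\pm\delta}\le1\pm\delta+\delta^2$,
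$$e^{-X-Y}F_a(XY)\lesssim Y^{1/2-a}(1+1/Y)^\gamma\exp\big((Y-X-a)\delta+(X+Y)\delta^2\big).$$
Let $u'\ge0$ with $|u'-u|\le r^{-1/2}$. Choose
$$X=ru'^2,\qquad Y=rv^2,\qquad\delta=\frac{a-r(v^2-u^2)}{4(a+Y)}.$$
Then $|\delta|\le\frac14$ and $|X-ru^2|\le2\sqrt Y+1$. So the exponent is at most $-E/4+E/8+\sqrt E+1$, and
$$p_r^a(u',v)\lesssim\sqrt r\,v^{1-2a}\big(1+(rv^2)^{-1}\big)^\gamma e^{-E/10}.\tag{2.4}$$

Now let $\zeta\in\mathbb C$ with $|\zeta-x|\le\epsilon:=(\sqrt r+r(x-y)_+)^{-1}$. Since $F_a$ has positive coefficients,
$$|p_r^a(\zeta,y)|\le e^{2r(\operatorname{Im}\zeta)^2}p_r^a(|\zeta|,y)\le e^2p_r^a(|\zeta|,y).$$
If $x\le y$, apply (2.4) with $u'=|\zeta|$. If $x>y$, write $|\zeta|=tx$. Then $1-t^2\le2\epsilon/x$, so
$$p^a_r(tx,y)=e^{r(1-t^2)(x^2-y^2)}p^a_r(ty,x)\le e^4p^a_r(ty,x),$$
and (2.4) applies with $u'=ty$. Cauchy's estimate on the disc of radius $\epsilon$ finishes the proof. ∎

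We also need an asymptotic formula. Schläfli's integral [12, §6.22] is
$$I_\alpha(z)=\frac1\pi\int_0^\pi e^{z\cos t}\cos\alpha t\,dt-\frac{\sin\alpha\pi}\pi\int_0^\infty e^{-z\cosh t-\alpha t}dt .$$
Let $|z|\ge\frac12$ and $|\arg z|\le\frac\pi4$. Using $|1-\cos\alpha t|\le\alpha^2t^2$, we get $|I_\alpha(z)-I_0(z)|\lesssim(1+a)^2|e^z||z|^{-3/2}$. The classical asymptotics of $I_0$ then give, in the same region,
$$\sqrt{2\pi z}\,e^{-z}I_\alpha(z)=1+O\big((1+a)^2/|z|\big).\tag{2.5}$$

## 3. Kernel estimates

The reflection $(\theta,\varphi,a,b)\mapsto(\pi-\theta,\pi-\varphi,b,a)$ multiplies $R^k$ and $G^k$ by $(-1)^k$. In Sections 3 and 4 we may therefore assume $\varphi<\theta$. Put
$$h=\theta-\varphi,\quad x=s_\theta^2,\quad y=s_\varphi^2,\quad D=x-y,\quad\sigma=\min(s_\theta,c_\varphi),$$
$$\delta_1=\frac Dx,\quad\delta_2=\frac D{1-y},\quad U=a\delta_1,\quad V=b\delta_2,\quad Z=x^{a-1}(1-y)^{b-1}.$$
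We have $D=\sin\frac h2\,(s_\theta c_\varphi+c_\theta s_\varphi)$ and $\max(s_\theta,c_\varphi)\ge2^{-1/2}$. Hence
$$D\asymp hs_\theta c_\varphi\asymp h\sigma,\qquad\sqrt{\delta_1\delta_2}\asymp h\lesssim\sigma,\qquad D\le\delta_i\le1 .$$
With $v=rD$, define
$$E_1=\frac{(v-a)^2}{a+v/\delta_1},\qquad E_2=\frac{(v-b)^2}{b+v/\delta_2},\qquad\mathcal E=\inf_{r>0}(E_1+E_2),\qquad\Theta(r)=1+(r\sigma^2)^{-\gamma}.$$
Since $c_\theta<c_\varphi$, Lemma 4 and the chain rule give, for $r\ge1$,
$$\omega(r)|\partial_\theta^kP_r|\lesssim\sqrt r\,s_\theta^{1-2a}c_\varphi^{1-2b}\,\Theta(r)\big(1+r(s_\theta-s_\varphi)^2\big)^{k/2}e^{-(E_1+E_2)/10}.\tag{3.1}$$
Since $\gamma=\frac12-\eta$,
$$\int_0^{\sigma^{-2}}\Theta(r)\frac{dr}{\sqrt r}\lesssim\frac1\sigma,\qquad\Theta(r)\le2\quad\text{for }r\ge\sigma^{-2}.\tag{3.2}$$

**Lemma 5 (global estimate).** We have
$$|R^k(\theta,\varphi)|\lesssim1+K,\qquad K:=\frac{(1+U)^{k/2}e^{-\mathcal E/20}}{DZ}.\tag{3.3}$$
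Moreover,
$$ND\lesssim\mathcal E+\min(a,b)D,\qquad Nh\lesssim\mathcal E+U+V.\tag{3.4}$$

*Proof.* Since $\delta_i\le1$,
$$E_1\ge\delta_1(\sqrt v-\sqrt a)^2,\qquad E_2\ge\delta_2(\sqrt v-\sqrt b)^2.\tag{3.5}$$
In particular $r(s_\theta-s_\varphi)^2\le\delta_1v\le2U+2E_1$. The product of the last two factors in (3.1) is therefore
$$\lesssim(1+U)^{k/2}e^{-\mathcal E/20}e^{-(E_1+E_2)/40}.$$
By (3.2), (3.5) and a Gaussian integration in $\sqrt r$,
$$\int_0^\infty\Theta(r)e^{-(E_1+E_2)/40}\frac{dr}{\sqrt r}\lesssim\frac1\sigma+\frac1{\sqrt{D\max(\delta_1,\delta_2)}}=\frac1\sigma+\frac\sigma D\lesssim\frac1h .$$
Together with (2.3) and $hs_\theta^{2a-1}c_\varphi^{2b-1}\asymp DZ$, this proves (3.3).

By (3.5), $\mathcal E\ge\frac D2(\sqrt a-\sqrt b)^2$. This gives the first inequality in (3.4).

For the second, consider the cases $v\le b/2$ and $v>b/2$ separately to get
$$\tfrac12\min\{b,\,b^2\delta_2/v\}\le\frac{b^2}{b+v/\delta_2}\le4E_2+2V.$$
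By the arithmetic–geometric mean inequality,
$$b\sqrt{\delta_1\delta_2}\le\delta_1v+\min\{b,\,b^2\delta_2/v\}\lesssim E_1+E_2+U+V.$$
The same argument bounds $a\sqrt{\delta_1\delta_2}$. Now take the infimum over $r$. ∎

Direct computation gives
$$|W'|\le W^2/2,\qquad|(\log A)'|\le W,\qquad W\ge\max\{2\sqrt2,\,N,\,A\}.\tag{3.6}$$
The window $[\theta-\ell(\theta),\theta+\ell(\theta)]$ lies in $(0,\pi)$. On it, each of $W$, $s$, $c$, $s^{2a-1}$, $c^{2b-1}$ is comparable to its value at $\theta$.

**Lemma 6 (local estimate).** If $0<h\le\ell(\theta)$ and $W=W(\theta)$, then
$$|G^k(\theta,\varphi)|A(\varphi)\lesssim W\log\frac1{Wh}.$$

*Proof.* Let $g_r(h)=\frac r{4\pi}e^{-rh^2/4}$. Substituting $t=1/r$,
$$\int_0^\infty\omega_0(r)g_r^{(k)}(h)\frac{dr}r=\frac1{\Gamma(k/2)}\int_0^\infty t^{k/2-1}\partial_h^k\frac{e^{-h^2/4t}}{\sqrt{4\pi t}}\,dt=-\frac{\sin(k\pi/2)}{\pi h}.\tag{3.7}$$
The last equality is a direct computation for $k=1,2$. By the heat equation and integration by parts, replacing $k$ by $k+2$ changes the sign. Note also that $\omega_0|g_r^{(k)}(h)|\lesssim\sqrt r\,e^{-rh^2/20}$.

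We compare (3.7) with $A(\varphi)$ times (2.1). The range $r\le W^2$ contributes $O(W)$ to each. For (2.1) this follows from (2.3), (3.1) and (3.2), because $A(\varphi)\lesssim W$, $rh^2\le1$ and $1/\sigma\lesssim W$.

Let $r\ge W^2$, $|\zeta-\theta|\le r^{-1/2}$ and $\xi=\zeta-\varphi$. Then $|\xi|\le5/(4W)<\frac12$. The ratios $s_\zeta/s_\theta$ and $c_\zeta/c_\theta$ lie within $0.6$ of $1$, and $s_\varphi/s_\theta$, $c_\varphi/c_\theta$ lie within $\frac18$ of $1$. Thus (2.5) applies to both factors of $P_r$, and
$$A(\varphi)P_r(\zeta,\varphi)=\frac r{4\pi}\Big(\frac{A(\varphi)}{A(\zeta)}\Big)^{1/2}e^{-4r\sin^2(\xi/4)}\big(1+O(W^2/r)\big).$$
Here
$$\Big(\frac{A(\varphi)}{A(\zeta)}\Big)^{1/2}=1+O(W|\xi|),\qquad\Big|4\sin^2\frac\xi4-\frac{\xi^2}4\Big|\le\frac{|\xi|^4}{100},\qquad\operatorname{Re}\xi^2\ge|\xi|^2-\frac2r .$$
Since $|\xi|^2\ge h^2/2-1/r$, we obtain
$$|A(\varphi)P_r(\zeta,\varphi)-g_r(\xi)|\lesssim r\Big(W|\xi|+\frac{W^2}r+r|\xi|^4\Big)e^{-r|\xi|^2/5}\lesssim W\sqrt r\,e^{-rh^2/20}.$$
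Cauchy's estimate and (2.2) now give
$$|A(\varphi)\,\omega\,\partial_\theta^kP_r-\omega_0\,g_r^{(k)}(h)|\lesssim We^{-rh^2/20}.$$
Integrate against $dr/r$ over $r\ge W^2$, and recall that $Wh\le\frac14$. ∎

## 4. Proof of Theorem 1

By Lemma 6 and a dyadic decomposition, the window contributes $O(Mf(\theta))$ to (1.2). The term $1$ in (3.3) also contributes $O(Mf(\theta))$, since $\mu(0,\pi)=B(a,b)\le B(\eta,\eta)$. It remains to bound $\int K|f|\,d\mu$ over $h>\ell(\theta)$.

In the variable $t=s^2$, the measure is $d\mu=t^{a-1}(1-t)^{b-1}dt$. Moreover
$$\big(t^a(1-t)^b\big)'=(a-Nt)\,t^{a-1}(1-t)^{b-1}.$$
Consequently
$$\mu\{s^2<t\}\le\frac2a\,t^a(1-t)^b\qquad\text{for }t\le\frac a{2N}.\tag{4.1}$$
We split the range $h>\ell(\theta)$ into three regions.

**Region I: $x\le a/(2N)$ and $U>\eta/2$.** By (4.1), $m_-(\theta)\le2DZ/U$. Hence
$$K\lesssim\frac{(1+U)^\kappa}{m_-(\theta)}.$$
Again by (4.1), $\frac d{dt}\log\mu\{s^2<t\}\ge a/(2x)$ for $t\le x$. Integrating over $[y,x]$ gives $U\le2\log(m_-(\theta)/m_-(\varphi))$. Also $U\le N$. So this region contributes $O(\mathcal P_-f(\theta))$.

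**Region II: $1-y\le b/(2N)$ and $V>\eta/2$.** The reflected form of (4.1) and the inequality $y^a\le x^ae^{-U}$ give $m_+(\varphi)\le2DZe^{-U}/V$. Hence $K\lesssim1/m_+(\varphi)$, and this region contributes $O(\mathcal Q_+f(\theta))$.

**Region III: the rest.** There are three possibilities.

- If $x\le a/(2N)$, then $V\le2ND\le U\le\eta/2$.
- If $1-y\le b/(2N)$, then $U\le2ND\le V\le\eta/2$.
- Otherwise $U,V\le2ND$.

In each case (3.4) gives
$$\rho:=U+V+Nh\le C_1\big(1+\mathcal E+\min(a,b)D\big),\tag{4.2}$$
with $C_1=C_1(\eta)\ge1$. Put $\epsilon=1/(60C_1)$. In the variable $t$, let $J=[x-(1+\epsilon)D,x]\cap(0,1)$. We claim that
$$\mu(J)\lesssim DZ\,e^{\epsilon V-\min(a,b)D}.\tag{4.3}$$
Indeed, treating $t\ge y$ and $t<y$ separately and using $1+z\le e^z$, we find
$$\Big(\frac tx\Big)^{a-\eta}\Big(\frac{1-t}{1-y}\Big)^{b-\eta}\lesssim e^{\epsilon V-\min(a,b)D}\qquad(t\in J).$$
The remaining factors in the density of $\mu/Z$ are $(t/x)^{\eta-1}$ and $((1-t)/(1-y))^{\eta-1}$. At each point one of them is at most $2$, and each has integral at most $2D/\eta$ over $J$. This proves (4.3).

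Combining (4.2) and (4.3),
$$K\mu(J)\lesssim(1+\rho)^{k/2}e^{-\rho/(20C_1)+\epsilon\rho}\lesssim e^{-\epsilon\rho}.$$
Let $\Sigma_j$ be the part of Region III where $(1+\epsilon)^{-j-1}<D\le(1+\epsilon)^{-j}$. The interval $[x-(1+\epsilon)^{-j},x]\cap(0,1)$ contains $\Sigma_j$. It is contained in the interval $J$ attached to any point of $\Sigma_j$. Therefore
$$\int_{\Sigma_j}K|f|\,d\mu\lesssim Mf(\theta)\sup_{\Sigma_j}e^{-\epsilon\rho}.\tag{4.4}$$

To sum over $j$, put $\Lambda_1=W(\theta)/(s_\theta c_\theta)$ and $\Lambda_2=N$.

- If $\delta_2\le\frac12$, then $c_\varphi\asymp c_\theta$. Thus $\rho\asymp h(a/s_\theta+b/c_\varphi)\asymp hW(\theta)\asymp\Lambda_1D$. Also $hW(\theta)>\frac14$.
- If $\delta_2>\frac12$, then $V>\eta/2$, so the third possibility above holds. Thus $\rho\ge\Lambda_2D\ge V/2>\eta/4$.

So every point of Region III satisfies $\rho\gtrsim\Lambda_iD\gtrsim1$ for $i=1$ or $i=2$. The sum of the suprema in (4.4), over nonempty $\Sigma_j$, is then at most
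$$\sum_{i=1}^2\ \sum_{j:\ \Lambda_i(1+\epsilon)^{-j}\ge c}\exp\big(-c\Lambda_i(1+\epsilon)^{-j}\big)\lesssim1,$$
for some $c=c(\eta)>0$. This proves (1.2).

For $f\in L^1(\mu)$, the function $\mathcal Sf$ is finite almost everywhere. Hence (1.3) follows from (1.1) and dominated convergence. ∎

## 5. Upper bounds

**The operator $\mathcal S$.** The change of variable $\xi=m_\pm(\theta)$ turns $\mu$ into Lebesgue measure on an interval. It turns $M$ into the usual maximal operator and preserves $A_p$ characteristics. Muckenhoupt's theorem therefore bounds $M$ with constants independent of $a,b$.

In this variable,
$$\mathcal P_\pm f(\xi)=\int_0^\infty(1+\min\{N,t\})^\kappa\,|f(\xi e^{-t})|\,e^{-t}dt.\tag{5.1}$$
Thus $\mathcal P_\pm f\le(1+N)^\kappa Mf$, which gives the weighted weak type bound. By Hölder's inequality, also $\mathcal P_\pm f\le C_{k,u}(M|f|^u)^{1/u}$ for every $u>1$. If $p>1$ and $w\in A_p$, then $w\in A_{p/u}$ for some $u>1$, with $u$ and the new characteristic controlled by $p$ and $[w]_{A_p}$. This gives the uniform $L^p(w\,d\mu)$ bound.

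The operator $\mathcal Q_\pm$ is the adjoint of the average over $(0,\xi)$, and that average is at most $M$. By duality, $\mathcal Q_\pm$ is uniformly bounded on $L^p(w\,d\mu)$ for $w\in A_p$ and $1\le p<\infty$. Hence $\mathcal S$ satisfies both inequalities of Theorem 2.

**Proof of Theorem 2.** Partition $(0,\pi)$ into consecutive intervals $I_i$, $i\in\mathbb Z$, with $\int_{I_i}W\,d\theta=1$. Put $I_i^*=I_{i-1}\cup I_i\cup I_{i+1}$ and $f_i=f\mathbf 1_{I_i^*}$. By (3.6), $A$ is comparable to a constant on $I_i^*$, and $I_i^*$ contains the window of each $\theta\in I_i$.

Let $\mathcal H_\varepsilon$ be the truncated Hilbert transform on $\mathbb R$. For $\theta\in I_i$, the $\varepsilon$-truncation of the middle term in (1.3) is a fixed multiple of
$$\mathcal H_{\min(\varepsilon,\ell(\theta))}f_i(\theta)-\mathcal H_{\ell(\theta)}f_i(\theta).$$
By (1.2), the truncations of the last term in (1.3) have total variation $O(\mathcal Sf)$. Therefore
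$$V^k_qf\lesssim\mathcal Sf+|\sin\tfrac{k\pi}2|\sum_i\mathbf 1_{I_i}\,V_q(\mathcal H_\varepsilon f_i).\tag{5.2}$$
The same inequality holds with the variation replaced on both sides by the supremum or by the oscillation.

For $q>2$, the $q$-variation of $\mathcal H_\varepsilon$ is bounded on $L^p(w)$ for $w\in A_p(\mathbb R)$, $1<p<\infty$. It is of weak type $(1,1)$ for $w\in A_1(\mathbb R)$. The constants depend only on $p,q$ and a bound for the characteristic [14, 15]. The unweighted statements, including those for the oscillation, are in [13].

A weight $w\in A_p(\mu)$ restricts to a Lebesgue $A_p$ weight on $I_i^*$ with controlled characteristic. Repeated reflection extends it to such a weight on $\mathbb R$. Apply the quoted bounds to each $f_i$ and sum, using the bounded overlap of the $I_i^*$. This proves the theorem for $V_q^k$ and for the oscillation.

Finally, $R^k_*f\le V_q^kf$, and $|R^kf|\le|f|+R^k_*f$ by (1.1). ∎

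**Dependence on $p$.** Minkowski's inequality in (5.1) gives
$$\|\mathcal P_\pm\|_{p\to p}\le\int_0^\infty(1+\min\{N,t\})^\kappa e^{-t/p'}dt\lesssim p'\min\{p',N\}^\kappa .$$
The operators $M$, $\mathcal Q_\pm$ and $\sup_\varepsilon|\mathcal H_\varepsilon|$ have the classical norm bounds $O(p')$, $O(p)$ and $O(pp')$. The maximal form of (5.2) yields
$$\|R^k\|_{p\to p}+\|R^k_*\|_{p\to p}\lesssim p\,p'\min\{p',N\}^\kappa.\tag{5.3}$$
With Theorem 2, this gives all the upper bounds in Theorem 3 except the one for even $k$ and $p>2$. That case is treated in Section 7.

## 6. Lower bounds

### Concentration at an interior point

Fix $\theta_0\in(0,\pi)$ and let $f_\epsilon=\mathbf 1_{(\theta_0,\theta_0+\epsilon)}$. By (1.3) and Lemma 6, along a sequence $\epsilon\to0$,
$$R^kf_\epsilon(\theta_0+\epsilon x)\to\cos\tfrac{k\pi}2\,\mathbf 1_{(0,1)}(x)+\frac{\sin\frac{k\pi}2}\pi\log\Big|\frac{1-x}x\Big|\qquad\text{for a.e. }x\in\mathbb R .$$
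By Fatou's lemma, all the norms of $R^k$ in Theorem 3 are $\gtrsim1$. For odd $k$, the logarithmic singularity and the $1/|x|$ tail give $\|R^k\|_{p\to p}\gtrsim\max(p,p')$.

This settles the lower bounds for $k=1$, those for $p\ge2$, and the weak type bound for $N<2k^2$.

### Concentration at an endpoint

Let $k\ge2$ and $N\ge2k^2$. By reflection, assume $a\ge b$. Then $a\ge k^2$ and $a\asymp N$.

Fix $x>1$ and let $0<y<1$. In (2.1) put $\theta=2\epsilon x$, $\varphi=2\epsilon y$, and replace $r$ by $r/\epsilon^2$. As $\epsilon\to0$, the definition of $p^a_r$ and (2.5) give
$$\epsilon^{2a+1}P_{r/\epsilon^2}(2\epsilon\zeta,2\epsilon y)\to\sqrt{r/4\pi}\;p_r^a(\zeta,y),$$
locally uniformly in $\zeta\in\mathbb C$. Using (2.2), we obtain
$$\epsilon^{2a}R^k(2\epsilon x,2\epsilon y)\to \mathcal B(x,y):=\frac{2^{-k}}{\Gamma(k/2)}\int_0^\infty r^{-k/2}\partial_x^kp^a_r(x,y)\frac{dr}r .$$
To justify the limit, note that the range $r<\epsilon^2$ contributes $O(\epsilon^{2a})$ by (2.3). On the rest, (3.1) supplies the majorant $C\sqrt r(1+r^{-\gamma})e^{-cr}$, with $C,c$ independent of $y$ and of small $\epsilon$. The convergence is therefore bounded in $y$, and
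$$R^k\mathbf 1_{(0,2\epsilon)}(2\epsilon x)\to\Phi(x):=2\int_0^1\mathcal B(x,y)\,y^{2a-1}dy.\tag{6.1}$$

Let $\Pi$ be the probability measure on $(-1,1)$ proportional to $(1-u^2)^{a-3/2}du$. Put $\varrho^2=x^2+y^2-2xyu$. Poisson's integral for $I_{a-1}$ reads $p_r^a=\Gamma(a)^{-1}r^a\int e^{-r\varrho^2}d\Pi(u)$. Set $\nu=a-k/2$ and $z=(x-yu)/\varrho$. Integrating in $r$ and using the generating function of the Gegenbauer polynomials $C_k^\nu$,
$$(-1)^k\mathcal B(x,y)=\frac{2^{-k}k!\,\Gamma(\nu)}{\Gamma(k/2)\Gamma(a)}\int C_k^\nu(z)\,\varrho^{-2a}\,d\Pi(u).$$
Put $\delta=1-y^2/x^2$. Since $\varrho^2\ge x^2(1-u^2)$, we have $z\ge\sqrt\delta$. In the alternating sum
$$C_k^\nu(z)=\sum_{0\le j\le k/2}\frac{(-1)^j(\nu)_{k-j}}{j!\,(k-2j)!}(2z)^{k-2j},$$
the ratio of the moduli of consecutive terms is at most $k^2/(4az^2)$. If $a\delta\ge k^2/2$, the sum is therefore at least half its first term.

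Also $\int\varrho^{-2a}d\Pi=x^{-2a}/\delta$. This follows by integrating against $\Pi$ the identity
$$\frac{1-t^2}{(1-2tu+t^2)^a}=\sum_{n\ge0}\frac{n+a-1}{a-1}\,C_n^{a-1}(u)\,t^n,\qquad t=y/x.$$
Hence, when $a\delta\ge k^2/2$,
$$(-1)^k\mathcal B(x,y)\ge\frac{\Gamma(a+k/2)}{2\Gamma(k/2)\Gamma(a)}\,\delta^\kappa x^{-2a}\gtrsim a^{k/2}\delta^\kappa x^{-2a}.$$
Write $x^{2a}=e^t$. Then $a\delta\ge a(1-e^{-t/a})\ge\frac12\min\{a,t\}$, so
$$|\Phi(x)|\gtrsim\min\{a,t\}^\kappa e^{-t}\qquad(t\ge k^2).\tag{6.2}$$

Under the rescaling, the density of $\mu/\mu(0,2\epsilon)$ tends to that of $e^tdt$. Apply Fatou's lemma in (6.1). The range $a\le t\le a+1$ in (6.2) shows that the weak $(1,1)$ norm is $\gtrsim a^\kappa$. We used only points outside the support of the test function, so the same bound holds for $R^k_*$ and $V^k_q$.

For $1<p\le2$ we get
$$\|R^k\|_{p\to p}\gtrsim\Big(\int_{k^2p'}^{(k^2+1)p'}\min\{a,t\}^{\kappa p}e^{-(p-1)t}dt\Big)^{1/p}\gtrsim(p')^{1/p}\min\{a,p'\}^\kappa .$$
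Since $(p')^{1/p}\asymp p'$, all the lower bounds in Theorem 3 follow.

## 7. Even orders on $L^\infty$

Let $k=2n$ and $N\ge2$. We prove $\|R^k\|_{\infty\to\infty}\lesssim1$. Interpolation with (5.3) at $p=2$ then completes the proof of Theorem 3.

In the variable $x=s_\theta^2$ we have $L=L_0$, where
$$L_j=-x(1-x)\partial_x^2-\big((a+j)(1-x)-(b+j)x\big)\partial_x+(\tau+j)^2,\qquad\partial_xL_j=L_{j+1}\partial_x .$$
By reflection, assume $a\le b$. Put
$$\Omega=Ws_\theta c_\theta=(1+a)\sqrt{1-x}+(1+b)\sqrt x .$$
Then $\Omega\ge1$ and $\Omega\asymp a+N\sqrt x$.

**Lemma 7.** Let $0\le j\le n$, and let $v$ be a polynomial with $|L_jv|\le\Omega^{-j}$ on $[0,1]$. Then $|v|\lesssim N^{-2}\Omega^{-j}$ and $|\partial_xv|\lesssim\Omega^{-j-1}$.

*Proof.* Let $\psi=(a^2+\epsilon N^2x)^{-j/2}$ and $\Lambda=\epsilon N^2/(a^2+\epsilon N^2x)$. Then
$$\psi'=-\tfrac j2\Lambda\psi,\qquad\psi''=\tfrac{j(j+2)}4\Lambda^2\psi,\qquad x\Lambda\le1,\qquad\Lambda\le\epsilon N^2/\eta^2.$$
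For sufficiently small $\epsilon=\epsilon(k,\eta)$, it follows that
$$\frac{L_j\psi}\psi\ge(\tau+j)^2-\frac j2(N+j)-C\epsilon N^2\ge\tau^2-C\epsilon N^2\gtrsim N^2 .$$
Since $\psi\asymp\Omega^{-j}$, we have $L_j(C'N^{-2}\psi\pm v)\ge0$ for a suitable $C'$. At a negative minimum of a smooth function on $[0,1]$, including an endpoint, $L_j$ of that function is negative. Hence $C'N^{-2}\psi\pm v\ge0$, which is the first estimate.

Consequently $g=(\tau+j)^2v-L_jv$ satisfies $|g|\lesssim\Omega^{-j}$. We also have
$$\partial_x\big(x^{a+j}(1-x)^{b+j}\partial_xv\big)=x^{a+j-1}(1-x)^{b+j-1}g.\tag{7.1}$$
On the set $\sqrt x\le a/(2N)$ we have $\Omega\asymp a$ and $x\le(a+j)/(2(N+2j))$. Integrate (7.1) from $0$ and use (4.1) with parameters $a+j,b+j$. This gives $|\partial_xv|\lesssim a^{-j-1}$. The set $\sqrt{1-x}\le b/(2N)$, on which $\Omega\asymp b$, is treated in the same way from $1$.

At every other point $W(\theta)\asymp N$, so the window of $\theta$ has length $\asymp1/N$. By the mean value theorem, applied to real and imaginary parts separately, $|\partial_\theta v|\lesssim N^{-1}\Omega^{-j}$ at some point of the window. Equation (7.1) reads $\partial_\theta(A_j\partial_\theta v)=A_jg$, where $A_j=(sc)^{2j}A$. Both $A_j$ and $\Omega$ are comparable to constants on the window, so integration gives the same bound at $\theta$. Finally, $\partial_xv=\partial_\theta v/(s_\theta c_\theta)$ and $Ns_\theta c_\theta\asymp\Omega$. ∎

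Let $f$ be a polynomial in $x$ with $|f|\le1$. Put $u=L^{-n}f$ and $u_{i,j}=\partial_x^jL^iu$. Then $L_ju_{i,j}=u_{i+1,j}$. Starting from $u_{n,0}=f$, repeated use of Lemma 7 gives
$$|u_{i,j}|\lesssim\Omega^{-j}N^{2(i+j-n)}\qquad(i+j\le n).\tag{7.2}$$
We claim that
$$|u_{i,j}|\lesssim\Omega^{-j}W^{2(i+j-n)}\qquad(i+j\ge n,\ \ 2i+j\le2n).\tag{7.3}$$
For $i+j=n$ this is (7.2). Otherwise $j\ge2$, and the equation $L_{j-2}u_{i,j-2}=u_{i+1,j-2}$ gives
$$x(1-x)|u_{i,j}|\lesssim\Omega|u_{i,j-1}|+N^2|u_{i,j-2}|+|u_{i+1,j-2}|.$$
Since $x(1-x)=\Omega^2/W^2$ and $N\le W$, (7.3) follows from (7.2) by induction on $j$.

In the chain rule for $\partial_\theta^{2n}u$, the coefficient of $\partial_x^ju$ is a sum of products of $j$ derivatives of $x(\theta)$, of total order $2n$. At least $2(j-n)$ of these are first derivatives, which equal $s_\theta c_\theta=\Omega/W$. By (7.2), (7.3) and $\Omega\ge1$,
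$$|R^{2n}f|\lesssim\sum_{j=1}^{2n}(\Omega/W)^{2(j-n)_+}|u_{0,j}|\lesssim1+\sum_{j=n}^{2n}\Omega^{j-2n}\lesssim1 .$$

For general $f\in L^\infty$, use the Fejér means of its even extension. They are polynomials in $x$, are bounded by $\|f\|_\infty$, and converge to $f$ in $L^2(\mu)$. Since $R^k$ is bounded on $L^2(\mu)$, the estimate passes to $f$. This completes the proof of Theorem 3. ∎
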